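\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exponential convergence in the number of solves\\ for parametric and stochastic elliptic PDEs}
\author{Claude}
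\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the diffusion coefficient of an elliptic PDE in $m$ space dimensions is expanded in wavelet-type functions with decay exponent $\alpha$, methods that return linear combinations of $n$ computed solutions cannot in general converge faster than $n^{-\alpha/m}$. We show that the parameter-to-solution map can nevertheless be recovered at an exponential rate. For affine and lognormal coefficients with Lipschitz expansion functions, $n$ solutions at random parameter values determine this map up to an error $e^{-cn}$, for all $\alpha>0$ and $m\geq1$, without knowledge of the coefficient or the right side. For affine coefficients that are merely bounded, a linear least-squares method reproduces a finite element solver from a number of inexact solves that is logarithmic in the size of the mesh. For an arbitrary local and holomorphic dependence on the parameters, with no spatial regularity at all, this method converges like $\exp(-c\log^2 n)$. Both rates are optimal among adaptive and randomized methods, up to the value of $c$. The main tools are a dimension-independent estimate on the propagation of smallness and a bound for local Kolmogorov widths.
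\end{abstract}

\section{Introduction}

Numerical methods for PDEs with many parameters aim to replace repeated solves by one approximation of the map from parameters to solutions, see the survey \cite{CD}. Often the equation is accessible only through a solver or an experiment, and the main expense is the number of solutions that have to be produced. We determine this number for the standard model problem with a multilevel coefficient.

The model problem is the diffusion equation
\be\label{pde}
-{\rm div}(a\nabla u)=f\ \text{ in } D,\qquad u=0\ \text{ on }\partial D,
\ee
on a bounded Lipschitz domain $D\subset\R^m$. It is understood weakly in $V=H^1_0(D)$, normed by $\|v\|_V=\|\nabla v\|_{L^2}$, and we always assume $\|f\|_{V'}\le1$. The coefficient depends on a sequence $y=(y_\lambda)_{\lambda\in\cS}$, and $u(y)$ denotes the corresponding solution.

Two parametrizations are classical. In the \emph{affine} case,
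\be\label{affine}
a(y)=\bar a+\sum_{\lambda\in\cS}y_\lambda\psi_\lambda,\qquad \sum_{\lambda\in\cS}|\psi_\lambda|\le\bar a-r\quad\text{a.e.\ in }D,
\ee
with $\bar a\in L^\infty(D)$, $r>0$ and $y\in U=[-1,1]^\cS$. Errors are measured in $L^\infty(U,V)$ or in $L^2(U,V,\sigma)$, where $\sigma$ is the uniform probability measure. In the \emph{lognormal} case,
\be\label{lognormal}
a(y)=\exp\Big(\sum_{\lambda\in\cS}y_\lambda\psi_\lambda\Big),
\ee
the $y_\lambda$ are independent standard Gaussian variables with joint law $\gamma$ on $U=\R^\cS$, and errors are measured in $L^2(U,V,\gamma)$. We are interested in wavelet-type systems, for which $\lambda$ has a level $|\lambda|\ge0$ and
\be\label{multi}
\psi_\lambda=0\ \text{ outside a cube $D_\lambda$ of size }\sim2^{-|\lambda|},\qquad \|\psi_\lambda\|_{L^\infty}\le A2^{-\alpha|\lambda|},\quad\alpha>0.
\ee

For such systems, best $n$-term Legendre and Hermite expansions converge in mean square at every rate below $\alpha/m$ \cite{BCM,BCDM}. Bachmayr, Cohen, D\~ung and Schwab \cite{BCDS} added the spatial discretization. In the affine case with $m=2,3$ and $\alpha<1$, they obtained the same rates in terms of the total number $N$ of degrees of freedom. Adaptive Galerkin methods, which have access to $\bar a$, $\psi_\lambda$ and $f$, realize these rates at nearly linear cost \cite{BV,BEV}.

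These results bound the number of coefficients needed to write down $u$. They leave open how many \emph{snapshots} $u(y^1),\dots,u(y^n)$ must be observed in order to find it. Sparse interpolation \cite{CCS,DNPS}, least squares \cite{CM} and reduced bases \cite{Bi} all return linear combinations of the snapshots. Their uniform error is therefore at least the Kolmogorov $n$-width of the set of solutions, which can be as large as $n^{-\alpha/m}$ (Proposition \ref{propwidth}; see \cite{LZ} for recent upper bounds on widths). Nonlinear methods do not remove the algebraic barrier if holomorphy in $y$ is all that is known about $u$, see \cite{ADM}, and \cite{HWZ} for statistical noise. To our knowledge, all published rates in $n$ under \eqref{multi} are algebraic.

In this paper we show that the optimal rate is exponential. For \eqref{affine} and \eqref{lognormal} with Lipschitz functions $\psi_\lambda$ it is $e^{-cn}$. In particular, the approximations of \cite{BCDS} with $N$ degrees of freedom are determined by $O(\log N)$ snapshots. We also treat coefficients that are only measurable in space and depend on $y$ in an unknown, local and holomorphic way. For this much larger class the optimal rate is $\exp(-c\log^2n)$, which is still faster than every power of $n$.

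The reason is that on a small patch of $D$ only a few parameters enter the equation, and the solutions lie close to a space of low dimension. A few snapshots then reveal all relations that the solutions satisfy on the patch, and the \emph{same} snapshots serve all patches. We approximate $u(y)$ by the function that best satisfies these relations. The coefficient is not identified in this process, and it need not be identifiable. The difficulty is to show that a relation which nearly holds at a few random parameter values nearly holds on all of $U$, with constants that do not depend on the number of parameters.

Several earlier ideas enter this approach. For a fixed coefficient, the \emph{linear} map $f\mapsto u$ can be learned from polylogarithmically many solutions \cite{BHT,SO}; our results concern the nonlinear map $y\mapsto u(y)$. Inferring an equation from data and then solving it is the principle of operator inference \cite{MKW} and of equation-mediated operator learning \cite{J}, where the role of locality is emphasized. Describing a system by the span of its observed behavior goes back to \cite{Wi}, and our least-squares functional is a sum of regularized Christoffel--Darboux forms, as used in \cite{Ma}. The decay of local widths for a fixed rough coefficient is due to \cite{BH,BL}. The argument for exact data uses a theorem of Sontag \cite{So}.

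The results are stated in \S2. The least-squares method is introduced in \S3 and analyzed in \S4 and \S5, and these estimates are applied to multilevel coefficients in \S6. Lipschitz coefficients are treated in \S7, and the lower bounds are proved in \S8.

\section{Recovery results}

We use the usual wavelet geometry. The set $\cS$ consists of all pairs $\lambda$ formed by a dyadic cube $Q_\lambda$ that meets $D$, of side length $2^{-|\lambda|}\le1$, and an element of a fixed finite set of types. The cube $D_\lambda\supset Q_\lambda$ is the concentric dilation of $Q_\lambda$ by a fixed factor. There is then an integer $M$ such that, for all $l\ge0$,
\be\label{overlap}
\#\{\lambda:|\lambda|=l\}\le M2^{ml},\qquad \#\{\lambda:|\lambda|=l,\ D_\lambda\cap Q\ne\emptyset\}\le M
\ee
for every cube $Q$ of side length $4\cdot2^{-l}$. We write $\cS_L=\{\lambda:|\lambda|\le L\}$, denote by $y_{[L]}$ the sequence obtained from $y$ by setting the entries outside $\cS_L$ to zero, and regard $U_L=[-1,1]^{\cS_L}$ as a subset of $U$.

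Our most general class of problems is described by the Bernstein ellipses
\[
\cE_t=\{z\in\C:|z-1|+|z+1|<2\cosh t\},\quad t>0,
\]
whose semi-axes are $\cosh t$ and $\sinh t$. Fix $s>0$ and $0<r<1<R$.

\begin{ass}\label{assH}
The map $a:[-1,1]^\cS\to L^\infty(D)$ has the following properties.
\begin{itemize}
\item[\rm(i)] For every $y$, we have $a(y_{[L]})\to a(y)$ in $L^\infty(D)$ as $L\to\infty$.
\item[\rm(ii)] For every $L$, the restriction of $a$ to $U_L$ extends holomorphically to $\prod_{\lambda\in\cS_L}\cE_{s(|\lambda|+1)}$, with ${\rm Re}\,a\ge r$ and $|a|\le R$.
\item[\rm(iii)] Changing $y_\lambda$ changes $a(y)$ only on $D_\lambda$.
\end{itemize}
\end{ass}

We denote by $\cH$ the class of pairs $(a,f)$ with such an $a$ and $\|f\|_{V'}\le1$. No spatial regularity is required. For suitable $s,r,R$, this class contains every affine problem with \eqref{multi}, and also \eqref{lognormal} with the parameters restricted to $[-1,1]$, see \S6.

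A recovery method may use $D$, the cubes $D_\lambda$ and the constants that define the class, but neither $a$ nor $f$. The constants in the following results depend only on these known quantities and on the exponent $\beta$, and in Theorem \ref{thmfe} also on the degree and the quasi-uniformity of the finite elements. The first result is proved in \S6.

\begin{theorem}\label{thmrough}
For every $\beta>0$ there exist $\zeta,C>0$ with the following property. Let $(a,f)\in\cH$, $L\ge1$, $0<\delta<1$ and
\[
n\ge e^{C\sqrt L}+C\log(1/\delta).
\]
Draw $y^1,\dots,y^n$ independently and uniformly from $U_L$. With probability at least $1-\delta$, for all data $u^i\in V$ with $\|u^i-u(y^i)\|_V\le2^{-\zeta L}$, the least-squares approximation $\tilde u$ of \S3 satisfies
\[
\sup_{y\in U}\|u(y_{[L]})-\tilde u(y)\|_V\le C2^{-\beta L}.
\]
In particular, there is $c>0$ such that for large $n$ and a suitable $L\sim\log^2n$, with probability at least $1-e^{-cn}$,
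\be\label{raterough}
\|u-\tilde u\|_{L^\infty(U,V)}\le C\exp(-c\log^2n).
\ee
\end{theorem}

In practice the snapshots come from a discretization. Let $D$ be a polyhedron, and let $V_h\subset V$ be the Lagrange finite element space of a fixed degree on a quasi-uniform simplicial mesh of size $h\sim2^{-L}$. We denote the Galerkin solution by $u_h(y)$. For affine coefficients, the same method then needs only $O(\log\dim V_h)$ solves.

\begin{theorem}\label{thmfe}
For every $\beta>0$ there exist $\zeta,C>0$ with the following property. Let $(a,f)\in\cH$ with $a$ affine in $y$, and let $L\ge1$, $0<\delta<1$ and
\[
n\ge C\big(L+\log(1/\delta)\big).
\]
Draw $y^1,\dots,y^n$ independently and uniformly from $U_L$. With probability at least $1-\delta$, for all data $u^i\in V_h$ with $\|u^i-u_h(y^i)\|_V\le2^{-\zeta L}$, the least-squares approximation satisfies
\[
\sup_{y\in U}\|u_h(y_{[L]})-\tilde u(y)\|_V\le C2^{-\beta L}.
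\]
\end{theorem}

Since $\beta$ is arbitrary, the recovery adds a negligible error to that of the solver. If $u_h$ converges uniformly to $u$ at some algebraic rate in $h$, then $L\sim n$ gives $\|u-\tilde u\|_{L^\infty(U,V)}\le Ce^{-cn}$, with $c$ and $C$ depending also on that convergence estimate.

The next result, proved in \S7, concerns exact snapshots and includes the lognormal case. Its regularity assumptions hold for the wavelet systems of \cite[\S8]{BCDS}.

\begin{theorem}\label{thmlip}
Let $a$ be given by \eqref{affine} or \eqref{lognormal} with \eqref{multi}. Assume that $f\in L^2(D)$ and that $\bar a$ and each $\psi_\lambda$ belong to $W^{1,\infty}(D)$. Let $L\ge0$ and
\[
n\ge(m+1)\big(M(L+1)+1\big)+1.
\]
Draw $y^1,\dots,y^n$ independently, from the uniform measure on $U_L$ or the standard Gaussian measure on $\R^{\cS_L}$, respectively. Almost surely, the snapshots $u(y^i)$ determine the map $\tilde u(y)=u(y_{[L]})$, and
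\[
\|u-\tilde u\|_{L^\infty(U,V)}\le C2^{-\alpha L}\qquad\text{or}\qquad\|u-\tilde u\|_{L^2(U,V,\gamma)}\le C\sqrt{L+1}\,2^{-\alpha L},
\]
respectively. For the largest admissible $L$, both bounds are $O(2^{-cn})$ for any $c<\frac{\alpha}{(m+1)M}$.
\end{theorem}

\begin{remark}
Let $\Sigma_N$ be a set of space-parameter expansions with $N$ degrees of freedom whose distance to $u$ is $O(N^{-t})$, as in \cite[\S8]{BCDS}. With $n\sim\log N$ in Theorem \ref{thmlip}, any near-best approximation of $\tilde u$ from $\Sigma_N$ approximates $u$ with error $O(N^{-t})$. Likewise, the mean of $\tilde u$ approximates that of $u$ with error $O(2^{-cn})$. Neither step uses further snapshots.
\end{remark}

Both rates are optimal, even for methods that are given more information. The following two results are proved in \S8.

\begin{theorem}\label{thmlower}
Consider any method that knows $f$, selects $n\ge2$ parameter values $y^i$, possibly adaptively and at random, and receives the coefficients $a(y^i)$, hence also the snapshots.
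\begin{itemize}
\item[\rm(i)] For some problem in $\cH$, its error in $L^2(U,V,\sigma)$ is at least $\exp(-C\log^2n)$ with probability at least $2/5$.
\item[\rm(ii)] For some affine problem that satisfies the assumptions of Theorems \ref{thmfe} and \ref{thmlip}, its error in $L^2(U,V,\sigma)$ is at least $e^{-Cn}$ with probability at least $2/5$. The same holds in $L^2(U,V,\gamma)$ for some lognormal problem that satisfies the assumptions of Theorem \ref{thmlip}.
\end{itemize}
\end{theorem}

For comparison we record the barrier for linear combinations of snapshots.

\begin{prop}\label{propwidth}
There exist $c>0$ and an affine problem satisfying the assumptions of Theorem \ref{thmlip} such that $\sup_{y\in U}\dist_V(u(y),V_n)\ge cn^{-\alpha/m}$ for all $n\geq 1$ and all subspaces $V_n\subset V$ of dimension $n$.
\end{prop}

\begin{remark}
These results count solves, not arithmetic operations. Evaluating $\tilde u(y)$ in Theorems \ref{thmrough} and \ref{thmfe} requires the solution of a linear system, and accuracy $\e$ requires snapshots of accuracy $\e^C$. The probabilities refer to each fixed problem, and the samples are truncated at level $L$. For Gaussian parameters we treat exact data only. For affine coefficients that are merely bounded and exact snapshots $u(y^i)$, we do not know the optimal rate between $e^{-Cn}$ and \eqref{raterough}.
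\end{remark}

\section{Space-parameter least squares}

In \S3--\S5 there are finitely many parameters, and $U=[-1,1]^d$. Each index $j$ carries a set $D_j\subset\R^m$ and an integer weight $k_j\ge1$. We put $\cO_t=\prod_{j=1}^d\cE_{tk_j}$ and fix $\tau\in(0,\frac12]$ such that
\be\label{tau}
\sum_{j=1}^d\tau^{k_j}\le\frac14.
\ee
In these three sections, $C$ denotes constants that depend only on $D$, $s$, $r$ and $R$.

\begin{ass}\label{assfinite}
The map $a:\cO_s\to L^\infty(D;\C)$ is holomorphic, is real on $U$, and satisfies ${\rm Re}\,a\ge r$ and $|a|\le R$. Changing $z_j$ changes $a(z)$ only on $D_j$. Moreover $\|f\|_{V'}\le1$.
\end{ass}

Let $X$ be a closed subspace of $V$ and let $u_X(y)\in X$ be the Galerkin solution, so that $u_V=u$. By the Lax--Milgram theorem, $u_X$ is holomorphic on $\cO_s$ and bounded by $1/r$ in $V$. We are given $P$ open \emph{patches} $\omega\subset D$ and a constant $B$ such that every $w\in X$ has a decomposition
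\be\label{split}
w=\sum_\omega w_\omega,\qquad w_\omega\in X,\quad w_\omega=0\text{ outside }\omega,\qquad\sum_\omega\|w_\omega\|_V^2\le B^2\|w\|_V^2.
\ee
For each patch, $I_\omega$ is an index set containing all $j$ with $D_j\cap\omega\ne\emptyset$.

We use Chebyshev expansions in their symmetric form. For $I\subset\{1,\dots,d\}$ and $\nu\in\Z^I$, let
\[
T_\nu(z)=\prod_{j\in I}T_{|\nu_j|}(z_j),\qquad[\nu]=\sum_{j\in I}k_j|\nu_j|,
\]
so that $|T_\nu|\le1$ on $U$ and $|T_\nu|\le e^{t[\nu]}$ on $\cO_t$. If a function $g$ with values in a Banach space is holomorphic and bounded on $\cO_t$ and depends only on $(z_j)_{j\in I}$, then the substitution $z_j=\cos\theta_j$ and Cauchy's estimates give
\be\label{cheb}
g(y)=\sum_{\nu\in\Z^I}g_\nu T_\nu(y),\qquad\|g_\nu\|\le e^{-t[\nu]}\sup_{\cO_t}\|g\|.
\ee
In particular
\[
a(y)|_\omega=\sum_{\nu\in\cN_\omega}a_{\omega,\nu}T_\nu(y),\qquad\|a_{\omega,\nu}\|_{L^\infty}\le Re^{-s[\nu]}.
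\]
Here $\cN_\omega=\Z^{I_\omega}$ in general, and we take $\cN_\omega=\{0\}\cup\{\pm e_j:j\in I_\omega\}$ if $a$ is known to be affine. We set
\[
p_\nu=e^{-s[\nu]/2}T_\nu,\qquad\Gamma^2=\max_\omega\sum_{\nu\in\cN_\omega}e^{-s[\nu]/2}\ge1,
\]
and note that $\sum_{\nu\in\cN_\omega}|p_\nu|^2\le\Gamma^2$ on $\cO_{s/4}$.

The method works with the vectors
\[
\Phi_\omega(y,v)=\big(1,(p_\nu(y)\,v|_\omega)_{\nu\in\cN_\omega}\big)\in H_\omega:=\R\oplus\ell^2\big(\cN_\omega,H^1(\omega)\big).
\]
The data are pairs $(y^i,u^i)\in U\times X$ with
\be\label{noise}
\|u^i-u_X(y^i)\|_V\le\eta,\qquad i=1,\dots,n,
\ee
for a given $0<\eta\le1$. With $\Phi_\omega^i=\Phi_\omega(y^i,u^i)$, we define an equivalent Hilbert norm on $H_\omega$ by
\be\label{datanorm}
\|\phi\|_\omega^2=\min_{c\in\R^n}\Big\{\Big\|\phi-\sum_{i=1}^nc_i\Phi_\omega^i\Big\|_{H_\omega}^2+n\eta^2|c|^2\Big\}.
\ee
It is small when $\phi$ is close to a combination of the data with moderate coefficients. The \emph{least-squares approximation} is
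\be\label{method}
\tilde u(y)=\mathop{\rm argmin}_{v\in X}\cJ(y,v),\qquad\cJ(y,v)=\sum_\omega\|\Phi_\omega(y,v)\|_\omega^2.
\ee
Since $p_0=1$, the quadratic functional $\cJ(y,\cdot)$ is strictly convex and coercive on $X$, so the minimizer exists and is unique. Its definition involves neither $a$ nor $f$. Nevertheless it controls the error, whatever the points $y^i$ are.

\begin{prop}\label{propapost}
Under Assumptions \ref{assfinite} and \eqref{noise}, for all $y\in U$ and $v\in X$,
\[
\|u_X(y)-v\|_V\le CB\Gamma\,\cJ(y,v)^{1/2}.
\]
\end{prop}

\begin{proof}
Decompose $w=v-u_X(y)$ as in \eqref{split}, and define linear functionals on $H_\omega$ by
\[
\ell_\omega\big(t,(g_\nu)\big)=\sum_{\nu\in\cN_\omega}e^{s[\nu]/2}\int_\omega a_{\omega,\nu}\nabla g_\nu\cdot\nabla w_\omega-t\langle f,w_\omega\rangle.
\]
By the Cauchy--Schwarz inequality, $\|\ell_\omega\|\le C\Gamma\|w_\omega\|_V$. For all $y'\in U$ and $v'\in X$,
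\[
\ell_\omega(\Phi_\omega(y',v'))=\int_Da(y')\nabla v'\cdot\nabla w_\omega-\langle f,w_\omega\rangle=\int_Da(y')\nabla\big(v'-u_X(y')\big)\cdot\nabla w_\omega.
\]
Hence $|\ell_\omega(\Phi^i_\omega)|\le R\eta\|w_\omega\|_V$. For $\phi\in H_\omega$ and $c\in\R^n$ it follows that
\[
|\ell_\omega(\phi)|\le\Big(C\Gamma\Big\|\phi-\sum_ic_i\Phi^i_\omega\Big\|_{H_\omega}+R\eta\sqrt n\,|c|\Big)\|w_\omega\|_V,
\]
and therefore $|\ell_\omega(\phi)|\le C\Gamma\|\phi\|_\omega\|w_\omega\|_V$. We conclude that
\[
r\|w\|_V^2\le\int_Da(y)|\nabla w|^2=\sum_\omega\ell_\omega(\Phi_\omega(y,v))\le CB\Gamma\,\cJ(y,v)^{1/2}\|w\|_V.\qedhere
\]
\end{proof}

It remains to show that $\cJ(y,u_X(y))$ is small for all $y$. The next theorem, proved in \S4, states that the number of snapshots needed for this is governed by local widths.

\begin{theorem}\label{thmabstract}
Let Assumptions \ref{assfinite} hold. Assume that for each patch there is a subspace $Y_\omega\subset H_\omega$ of dimension at most $K\geq 1$ such that
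\be\label{locwidth}
\dist\big(\Phi_\omega(y,u_X(y)),Y_\omega\big)\le\Gamma\eta,\qquad y\in U.
\ee
Let $y^1,\dots,y^n$ be independent with law $\sigma$, where $n\ge C_0(K+\log(P/\delta))$ for an absolute constant $C_0$. With probability at least $1-\delta$, for all data satisfying \eqref{noise},
\[
\sup_{y\in U}\cJ(y,u_X(y))^{1/2}\le C\Gamma\sqrt P\,\eta^\kappa,\qquad\|u_X-\tilde u\|_{L^\infty(U,V)}\le CB\Gamma^2\sqrt P\,\eta^\kappa,
\]
where $\kappa=c/\log(1/\tau)\le1$ and $c>0$ depends only on $s$.
\end{theorem}

\section{Propagation of smallness}

Remez-type inequalities bound a function by its values on a set of positive measure. On a cube their constants depend on the dimension \cite{BG}. Dimension-free versions for analytic functions are known for the distribution of values \cite{NSV}, but we need a bound at every point of $U$. We obtain it by joining that point to a random one along a curve on which the coordinates of large weight move late.

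\begin{lemma}\label{lemremez}
For each $t>0$ there is $c(t)>0$ with the following property. Let $g$ be holomorphic on $\cO_t$ with $|g|\le1$, and let $0<\eta\le1$. If $E=\{y\in U:|g(y)|\le\eta\}$ satisfies $\sigma(E)\ge\frac12$, then
\[
\sup_U|g|\le\eta^{c(t)/\log(1/\tau)}.
\]
\end{lemma}

\begin{proof}
Fix $y\in U$. For $w\in U$ and $\xi\in\C$, define $z(\xi,w)$ by
\[
z_j(\xi,w)=(1-\xi^{k_j})w_j+\xi^{k_j}y_j,
\]
so that $z(1,w)=y$. For $\xi\in[0,\tau]$, the map $w\mapsto z(\xi,w)$ sends $U$ affinely onto a box in $U$ of measure $\prod_j(1-\xi^{k_j})\ge\frac34$, by \eqref{tau}. Thus $\sigma\{w:z(\xi,w)\in E\}\ge\frac14$. By Fubini's theorem we may fix $w$ such that the compact set
\[
F=\{\xi\in[0,\tau]:z(\xi,w)\in E\}
\]
has length $|F|\ge\tau/4$.

Let $2\varrho=\cosh t-1$ and $\Omega=\{\xi\in\C:\dist(\xi,[0,1])<\varrho\}$. If $|\xi-\xi_0|<\varrho$ with $\xi_0\in[0,1]$, then $z_j(\xi_0,w)\in[-1,1]$ and
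\[
|z_j(\xi,w)-z_j(\xi_0,w)|<2\big((1+\varrho)^{k_j}-1\big)\le(1+2\varrho)^{k_j}-1\le\cosh(tk_j)-1.
\]
By the triangle inequality, $z_j(\xi,w)\in\cE_{tk_j}$. Hence $G(\xi)=g(z(\xi,w))$ is holomorphic in $\Omega$, with $|G|\le1$ in $\Omega$ and $|G|\le\eta$ on $F$.

Let $\mathcal G$ be the Green function of $\Omega$, which satisfies $\mathcal G(\xi,\xi')\le\log(\diam\Omega/|\xi-\xi'|)$. The potential
\[
\varphi(\xi)=\frac1{|F|}\int_F\mathcal G(\xi,\xi')\,d\xi'
\]
is continuous on $\overline\Omega$, vanishes on $\partial\Omega$ and is harmonic in $\Omega\setminus F$. Comparing $F$ with the interval of the same length centered at ${\rm Re}\,\xi$, we obtain
\[
\varphi\le\Lambda:=1+\log(8\diam\Omega/\tau).
\]
Moreover $\varphi(1)\ge c_0:=\min_{0\le\xi'\le1/2}\mathcal G(1,\xi')>0$. The function $\log|G|+\Lambda^{-1}\log(1/\eta)\,\varphi$ is subharmonic in $\Omega\setminus F$, and its upper limits at the boundary of this set are at most zero. The maximum principle gives $|g(y)|=|G(1)|\le\eta^{c_0/\Lambda}$. Since $\tau\le\frac12$ and $\Omega$ depends only on $t$, the claim follows.
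\end{proof}

We also use the theorem of Vapnik and Chervonenkis \cite{VC} in the following form. There is an absolute constant $C_0$ such that, for any probability measure on $\R^K$ and $n\ge C_0(K+\log(1/\delta))$ independent points drawn from it, with probability at least $1-\delta$ the empirical and the true measure of every open half-space differ by at most $\frac18$.

\begin{proof}[Proof of Theorem \ref{thmabstract}]
Write $\Psi_\omega(z)=\Phi_\omega(z,u_X(z))$. This function is holomorphic on $\cO_{s/4}$ with values in the complexification of $H_\omega$, and
\be\label{psibounds}
\sup_{\cO_{s/4}}\|\Psi_\omega\|_{H_\omega}\le C\Gamma,\qquad\|\Phi^i_\omega-\Psi_\omega(y^i)\|_{H_\omega}\le C\Gamma\eta.
\ee
Let $\Pi_\omega$ be the orthogonal projection onto $Y_\omega$. By a union bound, with probability at least $1-\delta$ the above statement on half-spaces holds for the points $\Pi_\omega\Psi_\omega(y^i)\in Y_\omega$ and all $P$ patches. We work on this event, which does not depend on the $u^i$.

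The norm \eqref{datanorm} is the quotient norm for the map $(\phi',c')\mapsto\phi'+(\sqrt n\,\eta)^{-1}\sum_ic'_i\Phi^i_\omega$ from $H_\omega\oplus\R^n$ onto $H_\omega$. By duality,
\be\label{dual}
\|\phi\|_\omega=\sup\Big\{\langle\xi,\phi\rangle:\ \|\xi\|_{H_\omega}^2+\frac1{n\eta^2}\sum_{i=1}^n\langle\xi,\Phi^i_\omega\rangle^2\le1\Big\}.
\ee
Take $\xi$ as in \eqref{dual} and let $g(z)=\langle\Pi_\omega\xi,\Psi_\omega(z)\rangle$, with the pairing extended complex linearly. At most $n/16$ indices satisfy $|\langle\xi,\Phi^i_\omega\rangle|>4\eta$. By \eqref{locwidth} and \eqref{psibounds}, there is a constant $C_1$ such that $|g(y^i)|\le C_1\Gamma\eta$ for all other indices, and $|g|\le C_1\Gamma$ on $\cO_{s/4}$.

The two sets $\{y:\pm g(y)>C_1\Gamma\eta\}$ are preimages of half-spaces under $\Pi_\omega\Psi_\omega$, so each has measure at most $\frac1{16}+\frac18$. Thus $|g|\le C_1\Gamma\eta$ on a set of measure at least $\frac12$. Lemma \ref{lemremez} with $t=s/4$, applied to $g/(C_1\Gamma)$, gives $|g|\le C_1\Gamma\eta^\kappa$ on $U$, and we may assume $\kappa\le1$. Using \eqref{locwidth} once more, we find $\langle\xi,\Psi_\omega(y)\rangle\le C\Gamma\eta^\kappa$ for all $y\in U$. By \eqref{dual},
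\[
\|\Psi_\omega(y)\|_\omega\le C\Gamma\eta^\kappa,\qquad y\in U.
\]
Summing over the patches gives the first estimate. The second follows from Proposition \ref{propapost}, since $\cJ(y,\tilde u(y))\le\cJ(y,u_X(y))$.
\end{proof}

\section{Local widths}

We now verify \eqref{locwidth} for $X=V$. Let $0<h\le1$, and take as patches the nonempty sets
\[
\omega=D\cap\big(x_0+(-h,h)^m\big),\qquad x_0\in h\Z^m.
\]
Then $P\le Ch^{-m}$. The multilinear hat functions $\chi_\omega$ of the grid form a partition of unity, and $w_\omega=\chi_\omega w$ satisfies \eqref{split} with $B\le C/h$. We let $I_\omega$ consist of all $j$ for which $D_j$ meets the larger cube $x_0+(-2h,2h)^m$, and put
\[
Z=\max_\omega\sum_{\nu\in\Z^{I_\omega}}e^{-s[\nu]/8}\ge\Gamma^2.
\]

\begin{prop}\label{proploc}
Under Assumptions \ref{assfinite}, condition \eqref{locwidth} holds for $X=V$ with
\[
K\le Cq^m\max_\omega\#\{\nu\in\Z^{I_\omega}:[\nu]\le q\},\qquad q=\Big\lceil C\log\frac{2Z}{h\eta}\Big\rceil.
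\]
\end{prop}

The local spaces of \cite{BH,BL} depend on the coefficient, and it is not apparent that they do so holomorphically. We therefore reconstruct $u(y)$ on $\omega$ from finitely many averages by solving a penalized local problem. This is close to the localization of \cite{MP}, which was used for parametric problems in \cite{AH}. The penalty avoids any use of the regularity of $\partial D$.

\begin{proof}
Fix a patch and an integer $q\ge1$, and extend all functions in $V$ by zero. Let $\bar h=h/q$ and
\[
Q_i=x_0+(-h-i\bar h,\,h+i\bar h)^m,\qquad i=0,\dots,q.
\]
Divide $Q_q$ into $(4q)^m$ cells of side length $\bar h$. Each $Q_i$ is a union of cells. Let $\Pi$ be the $L^2$-projection onto the span of their indicator functions. On $V_*=\{v\in V:v=0\text{ outside }Q_q\}$ consider the form
\[
b_z(v,\phi)=\int_Da(z)\nabla v\cdot\nabla\bar\phi+\bar h^{-2}\int_{Q_q}\Pi v\,\overline{\Pi\phi}.
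\]
It is coercive with constant $r$ and depends only on $(z_j)_{j\in I_\omega}$. Its solution operator $S(z):V'\to V_*$ is thus holomorphic on $\cO_s$, with norm at most $1/r$. For $y\in U$ define
\[
F(y)=f+\bar h^{-2}\Pi u(y),\qquad e=u(y)-S(y)F(y).
\]
All $F(y)$ belong to one subspace $\mathcal F\subset V'$ of dimension at most $(4q)^m+1$, and $\|F(y)\|_{V'}+\|e\|_V\le C\bar h^{-2}$.

We first show that $e$ is small on $\omega$. By construction, $b_y(e,\phi)=0$ for all $\phi\in V_*$. Put
\[
E_i=\int_{Q_i}|\nabla e|^2+\bar h^{-2}|e|^2.
\]
Test with $\phi=\chi e$, where $0\le\chi\le1$, $\chi=1$ on $Q_i$, $\chi=0$ outside $Q_{i+1}$ and $|\nabla\chi|\le1/\bar h$. Since $\Pi$ acts cell by cell, the contribution of $Q_{i+1}\setminus Q_i$ is at most $C(E_{i+1}-E_i)$ in absolute value. Together with the Poincar\'e inequality on each cell, this gives
\[
E_i\le C\Big(\int_{Q_i\cap D}a(y)|\nabla e|^2+\bar h^{-2}\int_{Q_i}|\Pi e|^2\Big)\le C(E_{i+1}-E_i).
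\]
Hence $E_i\le\theta E_{i+1}$ with $\theta=C/(C+1)<1$. Since $E_q\le C\bar h^{-6}$, we obtain
\be\label{hole}
\|e\|_{H^1(\omega)}\le E_0^{1/2}\le C\bar h^{-3}\theta^{q/2}.
\ee

Next consider the operators
\[
\mathbf S(z):V'\to\ell^2\big(\cN_\omega,H^1(\omega)\big),\qquad\mathbf S(z)F=\big(p_\nu(z)\,(S(z)F)|_\omega\big)_{\nu\in\cN_\omega}.
\]
They are holomorphic on $\cO_{s/4}$, bounded by $C\Gamma$, and depend only on $(z_j)_{j\in I_\omega}$. By \eqref{cheb}, their Chebyshev coefficients satisfy $\sum_{[\nu]>q}\|\mathbf S_\nu\|\le C\Gamma Ze^{-sq/8}$. Let
\[
Y_\omega=\R\oplus{\rm span}\{\mathbf S_\nu F:\ [\nu]\le q,\ F\in\mathcal F\}.
\]
By \eqref{hole}, the vector $\Phi_\omega(y,u(y))$ differs from $(1,\mathbf S(y)F(y))$ by at most $C\Gamma\bar h^{-3}\theta^{q/2}$. Its distance to $Y_\omega$ is therefore at most
\[
C\Gamma\big(q^3h^{-3}\theta^{q/2}+q^2h^{-2}Ze^{-sq/8}\big).
\]
This is at most $\Gamma\eta$ for the stated $q$, and $Y_\omega$ has the stated dimension.
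\end{proof}

\begin{remark}\label{remfinite}
The minimization \eqref{method} may be restricted to the finite-dimensional space spanned by the products $\chi_\omega u^i$. Indeed, let $c_\omega$ attain the minimum \eqref{datanorm} for $\phi=\Phi_\omega(y,u(y))$, and let $v=\sum_\omega\chi_\omega\sum_ic_{\omega,i}u^i$. The component $\nu=0$ shows that $\|u(y)-v\|_V\le Ch^{-1}\cJ(y,u(y))^{1/2}$. Since $\|\cdot\|_\omega\le\|\cdot\|_{H_\omega}$, it follows that $\cJ(y,v)^{1/2}\le C\Gamma h^{-1}\cJ(y,u(y))^{1/2}$. The error bound of Theorem \ref{thmabstract} thus only gains a factor $C\Gamma/h$. The resulting approximation is a combination of the snapshots whose coefficients are piecewise multilinear functions of the space variable.
\end{remark}

\section{Multilevel coefficients}

We return to the setting of \S2 and first check that $\cH$ contains the examples named there. Put $k_\lambda=|\lambda|+1$. If $z_\lambda\in\cE_{sk_\lambda}$ for all $\lambda\in\cS_L$, then \eqref{multi} and \eqref{overlap} give
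\[
\sum_{\lambda\in\cS_L}\big((|z_\lambda|-1)_++|{\rm Im}\,z_\lambda|\big)|\psi_\lambda|\le AM\sum_{l\ge0}(e^{s(l+1)}-1)2^{-\alpha l}.
\]
The right side tends to zero with $s$. For small $s$, the affine coefficient therefore has real part at least $r/2$, and the exponent in \eqref{lognormal} is bounded with imaginary part at most $\pi/3$ in modulus. This gives Assumptions \ref{assH}(ii) with suitable constants. The other two conditions are clear.

For any $(a,f)\in\cH$, $y\in U$ and $L'>L$, the function $\xi\mapsto a\big(y_{[L]}+\xi(y_{[L']}-y_{[L]})\big)$ is holomorphic and bounded by $R$ for $|\xi|<\sinh(s(L+2))$. The Schwarz lemma and (i) show that $\|a(y)-a(y_{[L]})\|_{L^\infty}\le Ce^{-sL}$. Consequently
\be\label{trunc}
\|u_X(y)-u_X(y_{[L]})\|_V\le r^{-2}\|a(y)-a(y_{[L]})\|_{L^\infty}\le Ce^{-sL}
\ee
for every closed subspace $X\subset V$.

The restriction of $a$ to $U_L$ satisfies Assumptions \ref{assfinite} with the weights $k_\lambda$; locality for complex parameters follows from the identity theorem. By \eqref{overlap},
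\[
\sum_{\lambda\in\cS_L}\tau^{k_\lambda}\le M\tau\sum_{l\ge0}(2^m\tau)^l,
\]
so \eqref{tau} holds for some $\tau$ that depends only on $M$ and $m$. Hence the exponent $\kappa$ in Theorem \ref{thmabstract} is independent of $L$. In both proofs below we take
\[
\eta=2^{-\zeta L},\qquad\zeta=(\beta+1+m/2)/\kappa,
\]
and extend the approximation from $U_L$ to $U$ by $\tilde u(y)=\tilde u(y_{[L]})$.

\begin{proof}[Proof of Theorem \ref{thmrough}]
Use $X=V$ and the patches of \S5 with $h=2^{-L}$. By \eqref{overlap}, each $I_\omega$ contains at most $M$ indices of each level. For $t>0$ we thus have
\[
\log\sum_{\nu\in\Z^{I_\omega}}e^{-t[\nu]}\le M\sum_{k\ge1}\log\coth\frac{tk}2\le M\int_0^\infty\log\coth\frac{tx}2\,dx=\frac{M\pi^2}{4t}.
\]
Hence $Z$ and $\Gamma$ are bounded independently of $L$, and
\[
\#\{\nu\in\Z^{I_\omega}:[\nu]\le q\}\le\inf_{t>0}\exp\Big(tq+\frac{M\pi^2}{4t}\Big)=\exp\big(\pi\sqrt{Mq}\big).
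\]
Proposition \ref{proploc} applies with $q\le CL$ and gives $K\le e^{C\sqrt L}$. Since $\log P\le CL$, the assumption on $n$ implies that of Theorem \ref{thmabstract}. The error on $U_L$ is then at most
\be\label{final}
CB\Gamma^2\sqrt P\,\eta^\kappa\le C2^{(1+m/2-\kappa\zeta)L}=C2^{-\beta L}.
\ee
To obtain \eqref{raterough}, take $L=\lfloor c\log^2n\rfloor$ and $\delta=e^{-cn}$ with $c$ small, and add \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfe}]
Use $X=V_h$, and take as patches the interiors of the supports of the nodal basis functions. Then $P=\dim V_h\le C2^{mL}$. By the inverse inequality, the nodal expansion satisfies \eqref{split} with $B\le C2^L$. Each patch meets a bounded number of cubes $D_\lambda$ on each level $l\le L$, so that $\#I_\omega\le CL$ and $\Gamma\le C$. Since $a$ is affine, we have $\#\cN_\omega=2\#I_\omega+1$, and $V_h|_\omega$ has bounded dimension. All vectors $\Phi_\omega(y,v)$ with $v\in V_h$ therefore lie in a space of dimension $K\le CL$, and \eqref{locwidth} holds with distance zero. Theorem \ref{thmabstract} and \eqref{final} complete the proof.
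\end{proof}

\begin{remark}
By \eqref{dual}, we have $\|\phi\|_\omega^2=\eta^2\langle(\eta^2+G_\omega)^{-1}\phi,\phi\rangle$, where $G_\omega=\frac1n\sum_i\Phi^i_\omega\otimes\Phi^i_\omega$. In Theorem \ref{thmfe} these are matrices of size $O(L)$. With $N=\dim V_h$ and $n\sim L$, all of them are assembled and inverted in $O(N\log^3N)$ operations. Problem \eqref{method} is then a sparse, symmetric and positive definite system with $N$ unknowns.
\end{remark}

\begin{remark}
The estimates of \S3--\S5 also apply without decay, for instance to $d$ inclusions of equal importance. Let $k_j=1$, and assume that every cube of side length $4h$ meets at most $M$ of the sets $D_j$. Then $\tau=1/(4d)$ is admissible and $K\le Cq^{m+M}$. Uniform accuracy $\e<1$ is thus reached with probability $1-\delta$ from
\[
C\Big(\log(4d)\,\log\frac2{h\e}\Big)^{m+M}+C\log(1/\delta)
\]
snapshots, where $C$ now depends also on $M$.
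\end{remark}

\section{Lipschitz coefficients}

For Lipschitz coefficients and exact data, the patches can be replaced by points. We consider \eqref{affine} or \eqref{lognormal} with finitely many functions $\psi_1,\dots,\psi_d$, and assume that $\bar a,\psi_j\in W^{1,\infty}(D)$ and $f\in L^2(D)$. As in \cite{BCDS}, we use the space $W=\{v\in V:\Delta v\in L^2(D)\}$. The solution $u(y)$ is the unique element of $W$ for which
\be\label{strong}
a(y)\Delta u(y)+\nabla a(y)\cdot\nabla u(y)+f=0\quad\text{a.e.\ in }D.
\ee

Assume that at almost every $x$ at most $\mu$ of the numbers $\psi_j(x)$ are nonzero. For $I\subset\{1,\dots,d\}$ with $\#I\le\mu$ and $\theta=(\theta_j,g_j)_{j\in I\cup\{0\}}\in(\R\times\R^m)^{\#I+1}$, define
\[
F_{I,\theta}(y,v)=\Big(1+\sum_{j\in I}\theta_jy_j\Big)\Delta v+\Big(g_0+\sum_{j\in I}y_jg_j\Big)\cdot\nabla v+\theta_0
\]
in the affine case, and
\[
F_{I,\theta}(y,v)=\Delta v+\Big(g_0+\sum_{j\in I}y_jg_j\Big)\cdot\nabla v+\theta_0\exp\Big(-\sum_{j\in I}\theta_jy_j\Big)
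\]
in the lognormal case. Recall that $\nabla\psi_j=0$ almost everywhere on $\{\psi_j=0\}$. After division by $\bar a(x)$ or $a(y)(x)$, respectively, equation \eqref{strong} at almost every $x$ therefore takes the form $F_{I,\theta}(y,u(y))(x)=0$, for a pair $(I,\theta)$ that depends on $x$ but not on $y$.

We call $(I,\theta)$ \emph{consistent at $x$} if $F_{I,\theta}(y^i,u(y^i))(x)=0$ for $i=1,\dots,n$. We call $v\in W$ \emph{admissible for $y$} if, for almost every $x$, we have $F_{I,\theta}(y,v)(x)=0$ for all pairs that are consistent at $x$. This notion involves only $\mu$ and the snapshots. It does not even use the supports of the $\psi_j$.

\begin{theorem}\label{thmexact}
Let $n\ge(m+1)(\mu+1)+1$, and let $y^1,\dots,y^n$ be independent with law $\sigma$ in the affine case and $\gamma$ in the lognormal case. Almost surely, for every $y\in U$, the solution $u(y)$ is the only function that is admissible for $y$.
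\end{theorem}

The proof rests on the following form of the theorem of Sontag \cite{So}, whose short proof we include.

\begin{lemma}\label{lemsontag}
Let $U^*\subset\R^d$ be open and connected, let $F:\R^K\times U^*\to\R$ be real analytic, and let $n>K$. For almost every $(y^1,\dots,y^n)\in(U^*)^n$, each $\theta$ with $F(\theta,y^i)=0$ for all $i$ satisfies $F(\theta,\cdot)\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $F(\theta,\cdot)\not\equiv0$ vanishes at all $y^i$. These zeros have finite order, so there are multi-indices $\nu^i$ with
\[
\partial_y^{\nu^i}F(\theta,y^i)=0,\qquad\nabla_y\partial_y^{\nu^i}F(\theta,y^i)\ne0,\qquad i=1,\dots,n.
\]
For fixed $\nu^1,\dots,\nu^n$, these conditions define a submanifold of $\R^K\times(U^*)^n$ of dimension $K+nd-n<nd$. Its projection to $(U^*)^n$ is a null set, and there are countably many choices of the $\nu^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexact}]
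The true pair $(I,\theta)$ is consistent at almost every $x$. An admissible function therefore satisfies \eqref{strong} and equals $u(y)$. It remains to show that $u(y)$ is admissible.

Let $U^*=\R^d$ in the lognormal case. In the affine case, let $U^*\supset U$ be an open cube on which $a$ remains uniformly elliptic. The map $y\mapsto u(y)\in V$ is real analytic on $U^*$. By \eqref{strong}, so is $y\mapsto(\nabla u(y),\Delta u(y))\in L^2(D)^{m+1}$. Cover $U^*$ by countably many open cubes on which the latter map has an absolutely convergent power series. For almost every $x$, these series converge absolutely when their coefficients are evaluated at $x$, and their sums agree at the rational points of the overlaps. We thus obtain a version of $(\nabla u(y),\Delta u(y))(x)$ that is Borel measurable in $(x,y)$ and real analytic in $y$ for almost every $x$.

For such $x$ and each $I$, Lemma \ref{lemsontag} applies to $(\theta,y)\mapsto F_{I,\theta}(y,u(y))(x)$, with $K\le(m+1)(\mu+1)$. Consider the set of all $(x,y^1,\dots,y^n)$ for which some consistent pair fails to give $F_{I,\theta}(y,u(y))(x)=0$ for some $y\in U^*$. It is the projection of a Borel set, hence Lebesgue measurable, and its section at almost every $x$ is null. By Fubini's theorem, for almost every $(y^1,\dots,y^n)$ the set of such $x$ is null. This means that $u(y)$ is admissible for every $y$.
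\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlip}]
Theorem \ref{thmexact} applies to the parameters in $\cS_L$ with $\mu=M(L+1)$, so only the truncation error remains. In the affine case it is at most $r^{-2}AM\sum_{l>L}2^{-\alpha l}$, by the first inequality in \eqref{trunc}. In the lognormal case let
\[
\Xi_L(y)=AM\sum_{l>L}2^{-\alpha l}\max_{|\lambda|=l}|y_\lambda|,\qquad L\ge-1.
\]
Both $a(y)$ and $a(y_{[L]})$ lie between $e^{-\Xi_{-1}}$ and $e^{\Xi_{-1}}$, and they differ by at most $e^{\Xi_{-1}}\Xi_L$. Hence $\|u(y)-u(y_{[L]})\|_V\le e^{3\Xi_{-1}}\Xi_L$. By \eqref{overlap}, the maximum on level $l$ has norm at most $C\sqrt{p+l}$ in $L^p(\gamma)$ for $p\ge1$. Thus $\Xi_{-1}$ has finite exponential moments of all orders, and $\|\Xi_L\|_{L^4(\gamma)}\le C\sqrt{L+1}\,2^{-\alpha L}$ for $L\geq0$. H\"older's inequality completes the proof.
\end{proof}

\section{Lower bounds}

Fix a dyadic cube $Q^0$, of level $l_0\ge1$, whose closure lies in $D$. Choose $u_0\in C_c^\infty(D)$ with $\|u_0\|_V\le1$ such that $\nabla u_0$ is a constant nonzero multiple of $e_1$ on $Q^0$. We take $f=-\Delta u_0$, so that $u_0$ solves \eqref{pde} with $a=1$. Fix a nonzero smooth function with values in $[0,1]$ and compact support in the open unit cube, and let $\chi_Q$ be its rescaling to a dyadic cube $Q\subset Q^0$.

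\begin{proof}[Proof of Theorem \ref{thmlower}]
Let $Q\subset Q^0$ have level $L$, and write $\chi=\chi_Q$. Let $w(t)$ be the solution for the coefficient $a_t=1+t\chi$, or $a_t=e^{t\chi}$ in the lognormal case. For small $|t|$ we have $\|w(t)-u_0\|_V\le C|t|\,\|\chi\|_{L^2}$. Since $\chi^2\le\chi$, there is $t_0>0$, independent of $L$, such that for $|t|\le t_0$,
\[
-\frac d{dt}\langle f,w(t)\rangle=\int_D\partial_ta_t\,|\nabla w(t)|^2\ge c\int_D\chi.
\]
It follows that
\be\label{bilip}
\|w(t)-w(t')\|_V\ge c2^{-mL}|t-t'|,\qquad|t|,|t'|\le t_0.
\ee

Choose indices $\lambda_0,\dots,\lambda_L$ with $|\lambda_l|=l$ and $Q\subset Q_{\lambda_l}$. Given orthonormal functions $\phi_1,\dots,\phi_k$ of the variables $y_{\lambda_l}$, with $k>n$, and given $\e>0$, we consider the problems
\[
a(y)=a_{p_\xi(y)},\qquad p_\xi=\e\sum_{i=1}^k\xi_i\phi_i,\qquad\xi\in\R^k,\quad|\xi|\le10\sqrt k,
\]
with solutions $u_\xi(y)=w(p_\xi(y))$. They all satisfy Assumptions \ref{assH}(iii).

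For (i), take $L=\max\{l_0,\lceil\log_2n\rceil\}$, and let the $\phi_i$ be the $2^{L+1}$ products $\prod_{l\in I}\sqrt3\,y_{\lambda_l}$ with $I\subset\{0,\dots,L\}$. On the polyellipses of Assumptions \ref{assH} they are bounded by $e^{CL^2}$. With $\e=e^{-C'L^2}$ and $C'$ large, all these problems belong to $\cH$ and $|p_\xi|\le t_0$.

For (ii), take $L=\max\{l_0,n\}$, and let the $\phi_i$ be the $L+1$ normalized coordinates $y_{\lambda_l}$. Then $\psi_{\lambda_l}$ is a multiple of $\chi$, and the other $\psi_\lambda$ vanish. With $\e=e^{-C'L}$ and $C'$ large, all required assumptions hold, and $|p_\xi|\le t_0$ in the affine case.

In all cases, the $L^2$ distance between two solution maps satisfies
\be\label{sep}
\|u_\xi-u_{\xi'}\|\ge c2^{-mL}\e|\xi-\xi'|.
\ee
For the measure $\sigma$ this is immediate from \eqref{bilip}. For $\gamma$, the event that $|p_\xi|$ or $|p_{\xi'}|$ exceeds $t_0$ has probability at most $\frac1{12}$ when $C'$ is large. By the Cauchy--Schwarz inequality, it carries at most half of the second moment of the Gaussian variable $p_\xi-p_{\xi'}$, and \eqref{sep} follows again.

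Now fix the internal randomness of the method and let $\xi$ be a standard Gaussian vector. The method only sees the $n$ numbers $p_\xi(y^i)$, which are adaptively chosen linear functionals of $\xi$. We extend its behavior arbitrarily to answers that do not occur for $|\xi|\le10\sqrt k$. Given the answers, the component $\xi_\perp$ of $\xi$ in the common kernel of these functionals is a standard Gaussian vector of dimension at least one. Hence $\xi'=\xi-2\xi_\perp$ has the same law as $\xi$, the same norm, and leads to the same output.

The event $\{|\xi|\le10\sqrt k,\ |\xi_\perp|\ge\frac1{10}\}$ is invariant under this reflection and has probability at least $\frac9{10}$. On it, by \eqref{sep}, the output has error at least $c2^{-mL}\e/10$ for one of $\xi$ and $\xi'$. Thus, with probability at least $\frac9{20}$, the vector $\xi$ lies in the ball and the error is at least this large. Averaging over the internal randomness yields a fixed $\xi$ for which this happens with probability at least $\frac25$. Inserting the values of $L$ and $\e$ proves (i) and (ii).
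\end{proof}

\begin{proof}[Proof of Proposition \ref{propwidth}]
Let $\bar a=1$. For each dyadic cube $Q\subset Q^0$ choose one index $\lambda$ with $Q_\lambda=Q$ and put $\psi_\lambda=A'2^{-\alpha|\lambda|}\chi_Q$, where $A'>0$ is small enough for \eqref{affine} and \eqref{multi}. The other $\psi_\lambda$ are zero. Let $y$ be supported on the $d_l=2^{m(l-l_0)}$ chosen indices of level $l$. Then
\[
\|u(y)-u_0-u'y\|_V\le C2^{-2\alpha l},
\]
where the linear map $u':\R^{d_l}\to V$ is defined by
\[
\int_D\nabla(u'y)\cdot\nabla v=-\sum_\lambda y_\lambda\int_D\psi_\lambda\nabla u_0\cdot\nabla v,\qquad v\in V.
\]
Testing with $v=\sum_\lambda y_\lambda\partial_1\chi_{Q_\lambda}$ and integrating by parts gives $\|u'y\|_V\ge c2^{-\alpha l-ml/2}|y|$.

Assume $d_l\ge2(n+1)$, and let $\Pi$ be the orthogonal projection onto $V_n+\R u_0$. The mean of $\|u'y-\Pi u'y\|_V^2$ over $y\in\{-1,1\}^{d_l}$ is the squared Hilbert--Schmidt norm of $u'-\Pi u'$. Since the kernel of $\Pi u'$ has dimension at least $d_l/2$, this mean is at least $c2^{-2\alpha l}$. For some $y\in U$ we thus have
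\[
\dist_V(u(y),V_n)\ge c2^{-\alpha l}-C2^{-2\alpha l}.
\]
Taking the smallest $l$ for which $d_l\ge2(n+1)$ and the second term is at most half of the first completes the proof.
\end{proof}

\end{document}
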